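\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\sG}{\mathscr G}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}

\title[On-line versus off-line list colouring]{On-line list colouring is harder than list colouring for almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chromatic number, the choice number and the on-line choice number of the random graph $\sG(n,1/2)$ are known to be asymptotically equal. We show that the last two are nevertheless far apart: asymptotically almost surely, the on-line choice number exceeds the choice number by $\Omega(n(\log\log n)^3/\log^4 n)$. Thus the two parameters differ for almost every graph, and their typical difference is determined up to a polylogarithmic factor. The largest difference that we know of in the literature, for any graph on $n$ vertices, is of order $\log\log n$.
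\end{abstract}

\maketitle

\section{Introduction}

Two players, Mr.\ Paint and Mrs.\ Correct, play the following game on a finite graph $G$, each vertex of which starts with $k-1$ erasers. In every round Mr.\ Paint presents a non-empty set of uncoloured vertices. Mrs.\ Correct colours an independent subset of it, and spends one eraser at each of the other presented vertices. She loses if she has no legal reply, and she wins once all vertices are coloured. The graph is \textbf{$k$-paintable} if she has a winning strategy. The least such $k$ is the \textbf{on-line choice number} (or \textbf{paintability}) $\chi_P(G)$. The game is due to Schauz~\cite{Schauz} and Zhu~\cite{Zhu}.

\bigskip

The \textbf{binomial random graph} $\sG(n,p)$ has vertex set $V=\{1,\dots,n\}$, and each pair of vertices is an edge independently with probability $p$. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability tends to $1$ as $n\to\infty$. Since $\sG(n,1/2)$ is uniform over all graphs on $V$, a property that it has a.a.s.\ is a property of almost all graphs. Logarithms are natural unless a base is shown, and $n$ is always assumed to be large.

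\bigskip

Let $\chi(G)$ be the \textbf{chromatic number} of $G$. The graph is \textbf{$k$-choosable} if, whenever each vertex is given a list of at least $k$ colours, it can be properly coloured from these lists. The least such $k$ is the \textbf{choice number} $\chi_L(G)$. Mr.\ Paint may reveal any fixed system of lists one colour at a time, so
\[
\chi(G)\le\chi_L(G)\le\chi_P(G).
\]
Many of the classical upper bounds on $\chi_L$ also hold for $\chi_P$, and the two parameters have proved hard to separate. Zhu~\cite{Zhu} asked whether their difference is bounded. Duraj, Gutowski and Kozik~\cite{DGK} answered this by showing that for $K_{n,n}$ it is $\Theta(\log\log n)$.

\bigskip

For random graphs, the known results say that the three parameters are close. Bollob\'as~\cite{Bol} proved that a.a.s.\ $\chi(\sG(n,1/2))\sim n/(2\log_2n)$, and Kahn (see~\cite{Alon}) obtained the same formula for the choice number. Alon, Krivelevich and Sudakov~\cite{AKS} conjectured that $\chi_L\sim\chi$ a.a.s.\ in $\sG(n,p)$ whenever $np\to\infty$, which was recently proved by Wang and Zeng~\cite{WZ}. The on-line problem was taken up by Frieze, Mitsche, P\'erez-Gim\'enez and Pra\l at~\cite{FMPP}. They showed that $\chi_P\sim\chi$ a.a.s.\ for dense random graphs, including $\sG(n,1/2)$, and that $\chi_P=\Theta(\chi)$ for a wide range of sparser ones. This leaves open whether, on a typical graph, it costs anything at all to receive the lists on-line.

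\bigskip

Our main result is that it costs $n^{1-o(1)}$ colours.

\begin{thm}\label{thm:main}
Let $G\in\sG(n,1/2)$. Then, a.a.s.,
\[
\chi_P(G)-\chi_L(G)=\Omega\left(\frac{n(\log\log n)^3}{\log^4n}\right).
\]
\end{thm}

Theorem~\ref{thm:main} is an immediate consequence of the next two theorems, which compare each parameter with the chromatic number. The first concerns the off-line problem.

\begin{thm}\label{thm:off}
Let $G\in\sG(n,1/2)$. Then, a.a.s.,
\[
\chi_L(G)-\chi(G)=O\left(\frac{n(\log\log n)^2}{\log^4n}\right).
\]
\end{thm}

For the game we have the following bounds. We do not determine the exact power of the logarithm.

\begin{thm}\label{thm:on}
Let $G\in\sG(n,1/2)$. Then, a.a.s.,
\[
\Omega\left(\frac{n(\log\log n)^3}{\log^4n}\right)\le\chi_P(G)-\chi(G)\le O\left(\frac{n\log\log n}{\log^2n}\right).
\]
\end{thm}

The reason for the difference is as follows. The random graph has many nearly optimal colourings that are unrelated to one another. If the lists are known in advance, then one of these colourings can be adapted to them. In the game, Mr.\ Paint first presents all uncoloured vertices in every round, which forces Mrs.\ Correct to commit to a nearly optimal colouring. He then chooses lists that break up the colour classes she has not yet used. By that time too few vertices remain for her to find a good replacement.

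We count colourings according to their class sizes, following Panagiotou and Steger~\cite{PS}, Heckel~\cite{Heckel}, Heckel and Riordan~\cite{HR}, and Heckel and Panagiotou~\cite{HP}. The optimization in Lemma~\ref{lem:opt}, and the idea of controlling the second moment by expected numbers of partial colourings, come from this line of work. For most $n$, the estimate of $\chi(\sG(n,1/2))$ in~\cite{HP} is much sharper than ours. We need all $n$, and many colourings at once, so we give a self-contained argument.

\section{Preliminaries}

Besides Chernoff's bound, we use two forms of \textbf{Azuma's inequality} (see~\cite{JLR,McD}). Let $X$ be a function of $\sG(n,1/2)$ that changes by at most $a$ when the edges at one vertex are altered, or a function of a uniformly random permutation of at most $n$ objects that changes by at most $a$ under a transposition. Then
\begin{equation}\label{eq:azuma}
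\pr(|X-\ex X|\ge s)\le2\exp\left(-\frac{s^2}{2a^2n}\right).
\end{equation}

\bigskip

From now on, $G\in\sG(n,1/2)$ and
\[
\ell=\log\log n,\qquad c=\tfrac12\log2=0.346\ldots,\qquad\mu_s=\frac{n^s}{s!}2^{-\binom s2}.
\]
Let $t$ be the largest integer with $\mu_t\ge n^{0.99}$. By Stirling's formula, $t=2\log_2n-2\log_2\log n+O(1)$. Hence $\log n=ct+O(\ell)$ and $\log t=\ell+O(1)$. Since $\mu_{s-1}/\mu_s=s2^{s-1}/n$, we have $\mu_t=n^{1+\theta}$ with $-0.01\le\theta\le0.99$, and for $0\le u<t$,
\[
\mu_{t-u}=\mu_tD^u\beta_u,\qquad\text{where}\quad D=\frac{t2^{t-1}}n=\Theta\Big(\frac n{\log n}\Big),\quad\beta_u=2^{-\binom u2}\prod_{i=0}^{u-1}\Big(1-\frac it\Big).
\]
Note that $\sum_u\beta_u\le3$. We also fix
\[
b=t-40\ell,\qquad g=\lceil n/t^5\rceil,\qquad g_0=\lceil n/t^{11}\rceil,\qquad\nu=2\exp(t^{-4}).
\]
The quantity $t^{12}\nu^{r/2}/n$ is at most $n^{-0.9+o(1)}$ for $r\le t/10$, and at most $n^{-0.009}$ for $r\le0.99t$. Therefore
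\begin{equation}\label{eq:small}
\sum_{2\le r\le0.99t}(t^{12}/n)^r\,\nu^{\binom r2}\le n^{-1.7}.
\end{equation}

\bigskip

Let $\alpha(G)$ be the \textbf{independence number} of $G$. As in~\cite{FMPP}, we use a result of Krivelevich, Sudakov, Vu and Wormald, which we state for $p=1/2$.

\begin{thm}[\cite{KSVW}]\label{thm:KSVW}
Let $s_0=\max\{s:\binom ms2^{-\binom s2}\ge m^4\}$. Then
\[
\pr\big(\alpha(\sG(m,1/2))<s_0\big)=\exp\big(-\Omega(m^2/s_0^4)\big).
\]
\end{thm}

\begin{cor}\label{cor:marg}
A.a.s.\ $\alpha(G)\le2t$, and for every $x:V\to[0,1/g_0]$ with $\sum_vx(v)\le b$ there is a random independent set of $G$ that contains each vertex $v$ with probability exactly $x(v)$.
\end{cor}

\begin{proof}
The first claim holds by Markov's inequality. Let $m=\lceil n/t^{13}\rceil$. In Theorem~\ref{thm:KSVW} we then have $s_0=t-26\log_2t+O(1)\ge b+1$. By a union bound, a.a.s.\ every $m$ vertices contain an independent set of size at least $b+1$.

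Let $w:V\to[0,\infty)$, let $w^*$ be the largest weight of an independent set, and let $\omega$ be the $m$-th largest weight of a vertex. Then $w^*\ge(b+1)\omega$ and $w^*\ge\max_vw(v)$, so
\[
\sum_vw(v)x(v)\le b\omega+\frac m{g_0}\max_vw(v)\le\Big(\frac b{b+1}+\frac m{g_0}\Big)w^*\le w^*.
\]
The convex hull of the indicator vectors of independent sets is down-closed, so by the separation theorem it contains $x$.
\end{proof}

\bigskip

A \textbf{packing} is a family of disjoint non-empty subsets of $V$, called \textbf{classes}, each of size at most $t$. It is \textbf{proper} if all classes are independent in $G$. A class of size $t-u$ has \textbf{deficiency} $u$. The \textbf{profile} of a packing is $\bk=(k_0,\dots,k_{t-1})$, where $k_u$ is the number of classes of deficiency $u$. Write
\[
|\bk|=\sum_uk_u,\qquad d(\bk)=\sum_uuk_u,\qquad M(\bk)=t|\bk|-d(\bk),
\]
so that $M(\bk)\le n$ is the number of covered vertices. Packings and profiles with $M(\bk)=n$ are \textbf{complete}. We also allow profiles with non-negative real entries. There are $\exp(O(\log^2n))$ integer profiles, a factor that will be negligible in all our union bounds.

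Write $(n)_M=n(n-1)\cdots(n-M+1)$. The expected number of proper packings with an integer profile $\bk$ is
\[
F(\bk)=\frac{(n)_{M(\bk)}}{n^{M(\bk)}}\prod_u\frac{\mu_{t-u}^{k_u}}{k_u!}=\exp\big(\Phi(\bk)+O(\log^2n)\big),
\]
where
\[
\Phi(\bk)=\sum_uk_u\log\frac{e\mu_{t-u}}{k_u}-n\psi\Big(\frac{M(\bk)}n\Big),\qquad\psi(y)=y+(1-y)\log(1-y)=\sum_{i\ge2}\frac{y^i}{i(i-1)}.
\]

For some $n$, independent sets of size $t$ are scarce, and this has to be taken into account. For $0<k\le n/t$ let
\[
\Lambda(k)=\frac{\Phi(k,0,\dots,0)}k=\log\frac{e\mu_t}k-\frac nk\psi\Big(\frac{tk}n\Big).
\]
The series for $\psi$ shows that
\begin{equation}\label{eq:Lambda}
\Lambda'(k)\le-t^2/(2n).
\end{equation}
Since $\Lambda(1)>0>\Lambda(n/t)$, the function $\Lambda$ has a unique zero $\bar k>1$. Call a packing, or its profile, \textbf{admissible} if $k_0\le\bar k+n^{2/3}$.

\begin{lem}\label{lem:opt}
There are a complete real profile $\bk^*$ with $\Phi(\bk^*)=0$, and numbers $A=\Theta(n/t)$ and $1\le\rho=O(1)$, such that
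\begin{equation}\label{eq:opt}
k_0^*=\min\{A,\bar k\}\qquad\text{and}\qquad k_u^*=A\rho^u\beta_u\quad(u\ge1).
\end{equation}
Moreover, if $q^*=|\bk^*|$ and $\pr(U=u)=k_u^*/q^*$, then
\begin{equation}\label{eq:moments}
c(\theta+\ex U)=1+o(1)\qquad\text{and}\qquad\ex2^U\cdot\ex2^{-U}\le2+o(1).
\end{equation}
In particular, $1.89\le\ex U\le2.9$ and $q^*=n/(t-\ex U)=n/t+O(n/t^2)$.
\end{lem}

\begin{proof}
A complete profile with mean deficiency $\bar u\in(1,3)$ has $q=n/(t-\bar u)$ classes. With $\zeta_u=k_u/q$,
\[
\Phi(\bk)=q\Big(\log\frac{e\mu_t}q+\bar u\log D+\sum_u\zeta_u\log\frac{\beta_u}{\zeta_u}\Big)-n.
\]
Fix $\bar u$ and maximize the last sum subject to $k_0\le\bar k$. The maximum is continuous in $\bar u$. It is at most $\log3$ by Jensen's inequality, and profiles supported on $\{1,2,3\}$ show that it is bounded below. So the maximum of $\Phi$ is $n(c(\theta+\bar u)-1+o(1))$, and it vanishes at some $\bar u=1/c-\theta+o(1)\in[1.89,2.9]$. Let $\bk^*$ be the maximizer for this $\bar u$, and let $\zeta_u=k_u^*/q^*$.

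The objective is concave, with infinite slope where a coordinate vanishes, and the constraints are linear. Lagrange multipliers therefore give~\eqref{eq:opt} for some $A,\rho>0$. If $\rho<1$, then $\bar u\le1+\sum_{u\ge2}(u-1)\beta_u<1.81$, which is false. If $\rho$ were unbounded, then $\zeta_0+\dots+\zeta_3$ would tend to $0$ along a subsequence, contradicting $\bar u\le2.9$. Hence $1\le\rho=O(1)$, and so $A=\Theta(q^*)$.

Finally, write $\zeta_1=\rho(\zeta_0+s)$, where $s\ge0$. For $u\ge1$ we have $\zeta_{u+1}=\rho2^{-u}(1-u/t)\zeta_u$. Consequently,
\begin{align*}
\ex2^U&\le\zeta_0+2\zeta_1+2\rho(1-\zeta_0)\le2\rho(1+\zeta_0+s),\\
\ex2^{-U}&=\zeta_0+(1-\zeta_0-\zeta_1)/\rho+O(1/t)\le(1-\zeta_0-s)/\rho+O(1/t).
\end{align*}
The product of these bounds is at most $2+o(1)$.
\end{proof}

Substituting~\eqref{eq:opt} into the definition of $\Phi$ and subtracting $\Phi(\bk^*)=0$, we obtain, for every profile $\bk$ and with $M'=n-M(\bk)$,
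\begin{equation}\label{eq:identity}
\begin{split}
\Phi(\bk)={}&(|\bk|-q^*)\log\frac{e\mu_t}A+(d(\bk)-d(\bk^*))\log\frac D\rho\\
&+(k_0-k_0^*)\log\frac A{k_0^*}+\sum_uk_u\log\frac{k_u^*}{k_u}+M'\log\frac{en}{M'}.
\end{split}
\end{equation}
If $\bk$ is admissible, then the third term is at most $n^{2/3}\log n$. So, by Stirling's formula, admissible integer profiles satisfy
\begin{equation}\label{eq:first}
F(\bk)\le e^{n^{0.7}}\Big(\frac{\mu_t}A\Big)^{|\bk|-q^*}\Big(\frac D\rho\Big)^{d(\bk)-d(\bk^*)}\Big(\frac{en}{M'}\Big)^{M'}\,\Pi(\bk),
\end{equation}
where $\Pi$ is the law of a vector of independent Poisson variables with means $k_u^*$. Here $n^{-0.01}\le\mu_t/A\le n$. If $\bk$ is complete, then $d(\bk)-d(\bk^*)=t(|\bk|-q^*)$.

\begin{lem}\label{lem:typical}
A.a.s.\ the following hold:
\begin{itemize}
\item[(i)] the set $V_0$ of vertices lying in an independent set of size $t+1$ has size at most $n^{0.995}$;
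\item[(ii)] every proper packing is admissible;
\item[(iii)] $\chi(G)\ge q^*-2n^{0.995}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from $\mu_{t+1}<n^{0.99}$. For (ii), let $k=\lceil\bar k+n^{2/3}\rceil$; we may assume $k\le n/t$. By~\eqref{eq:Lambda}, the expected number of families of $k$ disjoint independent $t$-sets is at most $\exp(-n^{1/3})$. If (i) and (ii) hold but (iii) fails, take an optimal colouring and turn the vertices of $V_0$ into singleton classes. This gives a complete admissible proper packing with at most $q^*-n^{0.995}$ classes. By~\eqref{eq:first}, the expected number of these is $o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:off}}

In view of Lemma~\ref{lem:typical}(iii), it is enough to show that a.a.s.
\begin{equation}\label{eq:offgoal}
\chi_L(G)\le q^*+O(n\ell^2/t^4).
\end{equation}
We first perturb $\bk^*$ so that every part of it has a large expectation.

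\begin{lem}\label{lem:profile}
There is an integer profile $\bk$, supported on $u\le\ell$, with $q:=|\bk|=q^*+O(n\ell^2/t^4)$ and $n/t^{10}\le n-M(\bk)\le2n/t^{10}$, such that every profile $\bj\le\bk$ satisfies
\begin{equation}\label{eq:tame}
\Phi(\bj)\ge60\ell\min\{|\bj|,q-|\bj|\}+M(\bj)/t^3.
\end{equation}
\end{lem}

\begin{proof}
Let $h_1=k_0^*$ if $k_0^*\le400n\ell/t^2$, and $h_1=200n\ell/t^2$ otherwise. Let $h_2=C_1n\ell^2/t^3$ for a large constant $C_1$. The profile
\[
\bk'=\bk^*+h_1(-1,2,-1,0,\dots)+h_2\Big(0,-\frac{t-2}{t-1},1,0,\dots\Big)
\]
is complete and has $q^*+h_2/(t-1)$ classes. We have $k_1^*,k_2^*=\Theta(n/t)$ and $h_1\log(A/h_1)=O(n\ell^2/t^2)$. So, if $C_1$ is large, then~\eqref{eq:identity} gives
\[
\Phi(\bk')\ge(1-o(1))h_2\log n-h_1\log(A/h_1)-O(h_1)\ge2n/t^2.
\]
Put $k_u=\lfloor(1-t^{-10})k_u'\rfloor$ for $u\le\ell$, and $k_u=0$ otherwise. Since $\sum_{u>\ell}k_u^*\le ne^{-\Omega(\ell^2)}$, the claims about $q$ and $M(\bk)$ hold. This last step changes $\Phi$ by $O(n/t^9)$, so $\Phi(\bk)\ge n/t^2$. If $k_0>0$, then $k_0\ge n/t^2$, and $\Lambda(k_0)\ge100\ell$ by~\eqref{eq:Lambda}. Whenever $k_u>0$,
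\[
a_u:=\log(e\mu_{t-u}/k_u)=(\theta+u)\log n+O(\ell^2).
\]
For $\bj\le\bk$ we have $\Phi(\bj)\ge\sum_uj_ua_u-n\psi(M(\bj)/n)$, with equality for $\bj=\bk$.

Suppose first that $|\bj|\le q/4$. Then $M(\bj)/n\le1/4+o(1)$, and in this range $\psi'\le0.29$. Also, $a_u\ge0.34t$ for $u\ge1$. As $\psi(y)/y$ is increasing,
\[
\Phi(\bj)\ge\big(j_0a_0-n\psi(tj_0/n)\big)+\sum_{u\ge1}j_u(a_u-0.29t)\ge100\ell j_0+0.05t(|\bj|-j_0),
\]
and~\eqref{eq:tame} follows.

Now let $|\bj|=(1-z)q$ with $0<z\le3/4$; the case $z=0$ has been dealt with. Let $u'$ be the mean deficiency of $\bk-\bj$. Writing $\eta=1-M(\bk)/n$ and $z'=M(\bk-\bj)/n=z(1+O(\ell/t))$, we get
\begin{equation}\label{eq:diff}
\Phi(\bj)-\Phi(\bk)\ge n\int_\eta^{\eta+z'}\log\frac1y\,dy-zn\big(c(\theta+u')+o(1)\big).
\end{equation}
It suffices to show that this is at least $zn/50$. If $z<1/t$, this is clear, because the integrand is at least $\ell-O(1)$ and $u'\le\ell$. If $z\ge1/t$, the integral equals $z(\log(e/z)+o(1))$. Let $U$ now have the law $k_u/q$. Then~\eqref{eq:moments} still holds, since $k_u/q\le(1+o(1))k_u^*/q^*$ and the mean has changed by $o(1)$. So the right-hand side of~\eqref{eq:diff} is
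\[
zn\big(\log(1/z)-c(u'-\ex U)+o(1)\big).
\]
For $z\le1/4$, Jensen's inequality gives $z2^{u'-\ex U}\le\ex2^U\cdot\ex2^{-U}\le2+o(1)$. Hence
\[
c(u'-\ex U)\le\tfrac12\log(2/z)+o(1)\le\log(1/z)-c+o(1).
\]
For $1/4\le z\le3/4$, let $\Delta$ be $u'$ minus the mean deficiency of $\bj$. Applying Jensen's inequality to $\bj$ and $\bk-\bj$ separately,
\[
2+o(1)\ge(z2^\Delta+1-z)(z2^{-\Delta}+1-z)=1+4z(1-z)\sinh^2(c\Delta).
\]
Thus $\sinh(c\Delta)\le2/\sqrt3+o(1)<\sinh1$, and
\[
c(u'-\ex U)=(1-z)c\Delta\le1-z\le\log(1/z)-1/32.\qedhere
\]
\end{proof}

Fix $\bk$ and $q$ as in the lemma, and note that $qt\ge n$. Fix class sizes $s_1,\dots,s_q$ with profile $\bk$. A \textbf{plan} is an ordered packing $(C_1,\dots,C_q)$ with $|C_i|=s_i$. For two plans $\pi=(C_i)$ and $\pi'=(C_j')$, let $Y(\pi,\pi')=\sum_{i,j}\binom{|C_i\cap C_j'|}2$ be the number of vertex pairs that share a class in both.

\begin{lem}\label{lem:second}
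If $\pi$ is a fixed plan and $\pi'$ is a uniformly random plan, then $\ex\,\nu^{Y(\pi,\pi')}\le\exp(n/t^{20})$.
\end{lem}

\begin{proof}
Call an intersection $C_i\cap C_j'$ \textbf{big} if it has more than $0.99t$ vertices, and \textbf{small} if its size is between $2$ and $0.99t$. We sum over all possibilities for the big and small intersections. The big ones define a bijection between two sets $I,I'\subseteq\{1,\dots,q\}$. Suppose that their sizes are $r_{ij}$, with sum $R$, and that the small ones have $R'$ vertices in total. The probability that $\pi'$ puts all these vertices into the prescribed classes is at most
\[
\frac{\prod(s_j)_{r_{ij}}}{(n)_R}\Big(\frac{t^{11}}n\Big)^{R'},
\]
because $n-M(\bk)\ge n/t^{10}$. There are at most $n^2t^r$ choices for a small intersection of size $r$. By~\eqref{eq:small}, the sum over all families of small intersections contributes a factor of at most $\exp(n^{0.3})$. Hence $\ex\,\nu^Y\le\exp(n^{0.3})\,\Sigma$, where
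\[
\Sigma=\sum\frac1{(n)_R}\prod_{(i,j)}\binom{s_i}{r_{ij}}(s_j)_{r_{ij}}\,\nu^{\binom{r_{ij}}2},
\]
and the sum is over $I$, $I'$, the bijection and the sizes $r_{ij}>0.99t$.

For $r\le s,s'\le t$ we have
\[
\binom sr(s')_r\le\sqrt{s!\,s'!}\;t^{(s+s'-2r)/2},\qquad\binom r2\le\binom s2-r(s-r),
\]
and $(n)_R\ge(n)_{R_1}n^{R-R_1}$ whenever $R\le R_1\le n$. Since $tn2^{-0.99t}\le\xi^2$ for $\xi=n^{-0.48}$, each term of $\Sigma$ is at most
\[
\sqrt{w(I)w(I')}\prod_{(i,j)}\xi^{s_i+s_j-2r_{ij}},\qquad\text{where}\quad w(I)=\frac{\prod_{i\in I}s_i!\,\nu^{\binom{s_i}2}}{(n)_{\sum_{i\in I}s_i}}.
\]
Summing over $r_{ij}$ turns each factor of the product into at most $B(s_i,s_j)$, where $B(s,s')=\xi^{|s-s'|}/(1-\xi^2)$. The symmetric matrix $B$ has row sums, and hence operator norm, at most $1+3\xi$.

The sum over the bijections is a permanent, which we bound by a standard inequality (see~\cite{AH}). Let $\bj,\bj'$ be the profiles of $I,I'$, let $m=|I|$, and write $\bj!=\prod_uj_u!$. Let $\mathbf 1_\bj$ be the indicator vector of the $m!/\bj!$ sequences of $m$ sizes with profile $\bj$. The permanent equals
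\[
\frac{\bj!\,\bj'!}{m!}\big\langle\mathbf 1_\bj,B^{\otimes m}\mathbf 1_{\bj'}\big\rangle\le(1+3\xi)^m\sqrt{\bj!\,\bj'!}.
\]
Now $w(I)\,\bj!\le\exp(M(\bj)/t^3)/F(\bj)$, and at most $\binom q{|\bj|}$ sets $I$ have profile $\bj$. Therefore
\[
\Sigma\le\exp(n^{0.6})\max_{\bj\le\bk}\binom q{|\bj|}^2\exp\big(M(\bj)/t^3-\Phi(\bj)\big).
\]
The binomial theorem gives $\binom qi\le t^{20i}\exp(q/t^{20})$. We apply this with $i=\min\{|\bj|,q-|\bj|\}$. By~\eqref{eq:tame}, the maximum is at most $\exp(2q/t^{20})$, and the lemma follows.
\end{proof}

\bigskip

Let $\delta=50\ell/t$. A \textbf{penalty} is a function $\varphi:V\to\{0,1,\dots,t^5\}$ whose support has size at most $\delta n$. Write $\varphi(C)=\sum_{v\in C}\varphi(v)$. A plan \textbf{dodges} $\varphi$ if at least $q/\ell$ of its classes satisfy
\[
\varphi(C)\le(1-1/\ell)\,\varphi(V)/q.
\]
A sequence of $t^5$ plans is \textbf{versatile} if every penalty is dodged by at least half of them. This property does not involve $G$. In the next proof a weak second moment bound is amplified by concentration, an idea of Frieze~\cite{Frieze}.

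\begin{lem}\label{lem:versatile}
A.a.s.\ there are a set $V_1$ with $|V_1|\le n/t^9$ and a versatile sequence of plans such that $C\setminus V_1$ is independent for every class $C$ of every plan in the sequence.
\end{lem}

\begin{proof}
Let $R=t^5$. We first show that $R$ independent uniformly random plans are versatile with probability at least $1-e^{-n}$. Fix a penalty $\varphi\ne0$ and a set $X$ of size $\lfloor\delta n\rfloor$ containing its support. For a random plan, let
\[
\Psi=\sum_i\big(1-q\varphi(C_i)/\varphi(V)\big)_+ .
\]
The plan dodges $\varphi$ if $\Psi\ge2q/\ell$. Given $|C_i\cap X|$, the mean of $\varphi(C_i)$ is $|C_i\cap X|\varphi(V)/|X|$. So, by Jensen's inequality, the $i$-th term of $\Psi$ has mean at least $\ex(1-q|C_i\cap X|/|X|)_+$. The hypergeometric variable $|C_i\cap X|$ has mean $|X|/q+o(1)\sim50\ell$ and variance $\sim50\ell$, and is asymptotically normal. Hence $\ex\Psi=\Omega(q/\sqrt\ell)$. A random plan can be read off a random permutation of $V$, and a transposition changes $\Psi$ by at most $2$. By~\eqref{eq:azuma}, the plan fails to dodge $\varphi$ with probability $\exp(-\Omega(n/t^4))$. There are $\exp(O(n\ell))$ penalties, so the sequence fails to be versatile with probability at most
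\[
\exp(O(n\ell))\,2^R\exp(-\Omega(Rn/t^4))\le e^{-n}.
\]

Let $a=n/t^{20}$, and call two plans \textbf{close} if $Y>3t^4a$. Let $Z$ count proper plans, and let $Z_1$ count ordered pairs of close proper plans. Let $Z_2$ count non-versatile sequences of $R$ proper plans no two of which are close. Lemma~\ref{lem:second} gives
\[
\ex Z^2\le e^a(\ex Z)^2\qquad\text{and}\qquad\ex Z_1\le e^{-2a}(\ex Z)^2 .
\]
The first paragraph gives
\[
\ex Z_2\le e^{-n}2^{3R^2t^4a}(\ex Z)^R\le e^{-n/2}(\ex Z)^R.
\]
By the inequalities of Paley--Zygmund and Markov, with probability at least $e^{-a}/5$ we have
\[
Z\ge\ex Z/2,\qquad Z_1\le(\ex Z)^2/(10R^2),\qquad Z_2\le(\ex Z/2)^R/2 .
\]
Then $Z^R>R^2Z_1Z^{R-2}+Z_2$, so some versatile sequence consists of proper plans.

Let $X_1$ be the least size of a set $V_1$ for which a sequence as in the lemma exists. Altering the edges at one vertex changes $X_1$ by at most $1$, and $\pr(X_1=0)\ge e^{-a}/5$. By~\eqref{eq:azuma}, $\ex X_1=O(\sqrt{an})=O(n/t^{10})$. Markov's inequality finishes the proof.
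\end{proof}

We will give one colour to each class of a plan. The next lemma handles the vertices whose lists do not contain the colour of their class.

\begin{lem}\label{lem:free}
Suppose that $G$ satisfies Corollary~\ref{cor:marg}. Let each vertex $v$ of a set $W\subseteq V$ have a list of size $f(v)$, where $g\le f(v)\le n$. Let $W_j$ be the set of vertices of $W$ whose lists contain the colour $j$. If $\sum_{v\in W_j}1/f(v)\le b-1$ for all $j$, then all but $g/2$ vertices of $W$ can be properly coloured from their lists.
\end{lem}

\begin{proof}
Give each $v\in W$ a counter $r(v)$, initially $f(v)$. Let $N_v=1/r(v)$ while $v$ is uncoloured, and $N_v=0$ afterwards. Call $v$ \textbf{active} if it is uncoloured and $r(v)>g_0$. We go through the colours one by one, and halt if $\sum_{v\in W_j}N_v>b$ for some $j$. At colour $i$, put $x(v)=1/r(v)$ for active $v\in W_i$, and $x(v)=0$ for all other vertices. Give colour $i$ to a random independent set $I$ with these marginals, and decrease the counters of the other active vertices of $W_i$ by $1$.

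Since $(1-1/r)/(r-1)=1/r$, each $N_v$ is a martingale. Fix $j$. In each step, $\sum_{v\in W_j}N_v$ changes by $\ex Q-Q$, where
\[
Q=\sum_{v\in I\cap W_j}\frac1{r(v)-1}\in[0,2t/g_0]
\]
and expectations are conditional on the past. Over the whole process, the values $\ex Q$ add up to at most $n\sum_{r>g_0}1/(r(r-1))=n/g_0$. So the values $\ex Q^2$ add up to at most $2tn/g_0^2$. As $Q\ge0$, we have $\ex e^{\lambda(\ex Q-Q)}\le\exp(\lambda^2\ex Q^2/2)$ for $\lambda>0$. The probability that the sum ever rises by $1$ is therefore at most $\exp(-g_0^2/(4tn))$. There are at most $n^2$ colours, so we halt with probability $o(1)$.

If we do not halt, then every vertex left uncoloured has $N_v=1/g_0$. Since $\ex N_v\le1/g$, the expected number of such vertices is at most $ng_0/g=o(g)$.
\end{proof}

We can now prove~\eqref{eq:offgoal}. Assume that $G$ satisfies Corollary~\ref{cor:marg} and Lemma~\ref{lem:versatile}, and let every vertex have a list of size $q+4g$. Reserve each colour independently with probability $2g/(q+4g)$. By Chernoff's bound, there is an outcome in which every list has between $g$ and $3g$ reserved colours. Remove these, and shorten all lists to size exactly $q+g$. It is enough to colour all but $g$ vertices from the shortened lists, since the rest can then be given distinct reserved colours.

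Let $X_j$ be the set of vertices whose lists miss the colour $j$, and let $J$ consist of $q$ colours with the smallest $|X_j|$. If the list of $v$ misses $m_v$ colours of $J$, then it has $f(v)=m_v+g$ colours outside $J$. We will choose a plan from the versatile sequence and a bijection between its classes and $J$. Let $W$ be the set of vertices whose class receives a colour missing from their list. Every other covered vertex outside $V_1$ takes the colour of its class. There are $o(g)$ vertices that are uncovered or in $V_1$. By Lemma~\ref{lem:free}, it therefore suffices to ensure that
\begin{equation}\label{eq:load}
\sum_{v\in W\setminus X_j}\frac1{f(v)}\le b-1\qquad\text{for all }j\notin J.
\end{equation}

\medskip

Suppose first that $|X_j|>\delta n$ for all $j\notin J$. Take any plan of the sequence and a uniformly random bijection. Then $\pr(v\in W)\le m_v/q$, so the sum in~\eqref{eq:load} has mean at most $(1-\delta)n/q\le t-50\ell$. A transposition changes it by at most $2t/g$. By~\eqref{eq:azuma} and a union bound over at most $n^2$ colours, some bijection satisfies~\eqref{eq:load}.

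\medskip

Otherwise $|X_j|\le\delta n$ for all $j\in J$. For $j\in J$, let $\varphi_j$ be the penalty that equals $\lfloor n/f(v)\rfloor$ on $X_j$ and $0$ elsewhere, and put $\bar\varphi_j=\varphi_j(V)/q$. Since $m_v\le f(v)$,
\begin{equation}\label{eq:rows}
\sum_{j\in J}\varphi_j(C)\le tn\quad\text{for every class }C,\qquad\text{and}\qquad\sum_{j\in J}\bar\varphi_j\le tn.
\end{equation}
By averaging, there is a plan in the sequence such that the penalties it dodges account for at least half of $\sum_j\bar\varphi_j$. Let $\varphi_j(C)$ be the cost of giving colour $j$ to its class $C$, and write the least cost of a bijection as $tn-\Delta$. By duality for the assignment problem, there are real numbers $\lambda_C$ and $\tau_j$ with
\[
\lambda_C+\tau_j\le\varphi_j(C),\qquad\sum_C\lambda_C=0,\qquad\sum_j\tau_j=tn-\Delta.
\]
Summing over $j$ and using~\eqref{eq:rows} gives $\lambda_C\le\Delta/q$ for all $C$. Hence $\Delta\ge0$, and fewer than $q/\ell$ classes have $\lambda_C<-\ell\Delta/q$. It follows that
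\[
\tau_j\le(1-1/\ell)\bar\varphi_j+\ell\Delta/q\qquad\text{whenever $\varphi_j$ is dodged}.
\]
Averaging over $C$ gives $\tau_j\le\bar\varphi_j$ for every $j$. Therefore $tn-\Delta\le(1-1/(2\ell))tn+\ell\Delta$, and so $\Delta\ge tn/(3\ell^2)$. As $n/f(v)\ge t/2$, the cheapest bijection satisfies
\[
\sum_{v\in W}\frac1{f(v)}\le\big(1+O(1/t)\big)\Big(t-\frac t{3\ell^2}\Big)\le b-1.
\]
Thus~\eqref{eq:load} holds in this case too, and $\chi_L(G)\le q+4g$. This proves~\eqref{eq:offgoal} and the theorem.

\section{Proof of Theorem~\ref{thm:on}}

We begin with the upper bound. Assume that $G$ satisfies Corollary~\ref{cor:marg}. Mrs.\ Correct gives each vertex a counter $r(v)$, initially $\lceil n/b\rceil$. A vertex becomes \textbf{urgent} if its counter reaches $g_0$ before it is coloured. She keeps the sum of $1/r(v)$, over the vertices that are uncoloured or have become urgent, at most $b$. In particular, at most $bg_0$ vertices ever become urgent.

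If the presented set contains an urgent vertex, she colours one such vertex and changes no counter. Otherwise she colours an independent subset, and decreases the counters of the other presented vertices by $1$. For a random independent subset with marginals $1/r(v)$, the expected change of the sum is $0$, so she has a choice that does not increase it. She spends at most $\lceil n/b\rceil+bg_0=q^*+O(n\ell/t^2)$ erasers at each vertex. Together with Lemma~\ref{lem:typical}(iii), this gives the upper bound.

\bigskip

For the lower bound, fix small positive constants $\kappa$, $\gamma$ and $\eps$, each sufficiently small in terms of the previous ones. Let
\[
K=\lfloor q^*+\eps n\ell^3/t^4\rfloor\qquad\text{and}\qquad H=\eps n\ell^3/t^2.
\]
We will show that a.a.s.\ $\chi_P(G)>K-n^{0.995}$. This is enough, since $\chi(G)\le q^*+O(n\ell^2/t^4)$ by~\eqref{eq:offgoal}. The notation $\bk$, $q$, $W$ of the previous section is now free for other uses.

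A \textbf{$K$-partition} is a complete admissible packing with $K$ classes. Suppose that $\bk$ arises from the profile of a $K$-partition by deleting $q'$ classes, of total deficiency $d'$ and total size $M'$. Then~\eqref{eq:first} gives
\begin{equation}\label{eq:Kfirst}
F(\bk)\le e^Hn^{q'}(\rho/D)^{d'}(en/M')^{M'}\,\Pi(\bk).
\end{equation}
In particular, the expected number of proper $K$-partitions is at most $e^H$.

\begin{lem}\label{lem:rigid}
A.a.s.\ every proper $K$-partition has the following properties:
\begin{itemize}
\item[(i)] its profile satisfies $\sum_{u\ge a}u^2k_u\le8H+O\big((n/t)e^{-a^2/20}\big)$ for all $a\ge0$;
\item[(ii)] at most $n/t^2$ vertices have more than $0.99t$ non-neighbours in some class other than their own.
\end{itemize}
\end{lem}

\begin{proof}
By~\eqref{eq:Kfirst}, a.a.s.\ the profile of every proper $K$-partition has $\Pi(\bk)\ge e^{-2H}$. The exponential moments of the Poisson distribution give
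\[
\Pi(\bk)\le\exp\Big(\sum_{u\ge a}k_u^*e^{u^2/4}-\frac14\sum_{u\ge a}u^2k_u\Big).
\]
Since $k_u^*\le A\rho^ue^{-c(u^2-u)}$ and $c>1/4+1/20$, part (i) follows.

For (ii), fix a $K$-partition and condition on it being proper. Suppose that there are $n/t^2$ pairs $(v,C)$ in which $v\notin C$ has more than $0.99t$ non-neighbours in the class $C$. Splitting the classes at random into two groups, we find $i=\lceil n/(4t^2)\rceil$ of these pairs with the class of $v$ in the first group and $C$ in the second. The corresponding $i$ events depend on disjoint sets of vertex pairs, none of them inside a class. Each has probability at most $2^{-0.9t}\le n^{-1.7}$. So the conditional probability that (ii) fails is at most $\binom{n^2}in^{-1.7i}=\exp(-\Omega(n/t))$. As $H=o(n/t)$, Markov's inequality completes the proof.
\end{proof}

The next lemma bounds the chance of finding new colour classes inside a given set. A family of $N$ disjoint non-empty independent subsets of a set $W$ is called an \textbf{$N$-repair} of $W$, relative to a packing $\sigma$, if it covers all but at most $n/t^2$ vertices of $W$, and each of its sets has size at most $t$ and meets every class of $\sigma$ in at most $0.99t$ vertices.

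\begin{lem}\label{lem:repair}
Fix a packing $\sigma$, a set $W$ of size $w\ge n/t^2$, and an integer $N\ge n^{0.995}$. Conditional on $\sigma$ being proper, the probability that $W$ has an $N$-repair is at most
\[
(w/n)^{w-n/t^2}\,D^{Nt-w+n/t^2}\,n^N.
\]
\end{lem}

\begin{proof}
A set $I$ of size $s$ is independent with conditional probability $2^{-\binom s2}\prod_{C\in\sigma}2^{\binom{|I\cap C|}2}$. A uniformly random $s$-subset of $W$, with $s\le t$, contains $r$ given vertices with probability at most $(t^3/n)^r$. We sum over all families of intersections of sizes between $2$ and $0.99t$, as in the proof of Lemma~\ref{lem:second}. By~\eqref{eq:small}, the expected number of independent $s$-subsets of $W$ that may belong to a repair is at most
\[
\exp(n^{-0.7})\binom ws2^{-\binom s2}\le2(w/n)^s\mu_s.
\]
Disjoint sets involve disjoint vertex pairs, so the expected number of $N$-repairs is at most
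\[
\frac1{N!}\sum_{u_1,\dots,u_N}\prod_{i=1}^N2(w/n)^{t-u_i}\mu_tD^{u_i}\beta_{u_i},
\]
where the sum is over sequences with $\sum_i(t-u_i)\ge w-n/t^2$. The claim follows from $\sum_u\beta_u\le3$ and $(6\mu_t)^N/N!\le n^N$.
\end{proof}

Assume that $G$ satisfies Lemmas~\ref{lem:typical} and~\ref{lem:rigid}, and that $G$ is $(K-|V_0|)$-paintable. We will find in $G$ a structure that a.a.s.\ does not exist.

Let Mrs.\ Correct follow a winning strategy. Mr.\ Paint presents all uncoloured vertices of $V\setminus V_0$ in every round, until the set $S$ of these vertices has size at most $\gamma n$. Suppose that this takes $T$ rounds, and put $q=K-|V_0|-T$. Each vertex of $S$ has $q-1$ erasers left. Hence $G[S]$ is $q$-paintable, and so it is $q$-choosable.

Partition $S$ into exactly $q$ independent sets, the coloured vertices into exactly $T$ independent sets, and $V_0$ into singletons. The result is a proper $K$-partition $\sigma$. Its total deficiency is $Kt-n=O(n/t)$, and $|S|>\gamma n-t$, so $q\sim\gamma n/t$. Note that $H=o(q)$.

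\medskip

We now define lists on $S$, modelled on those used for complete multipartite graphs (see~\cite{Kier}). Let $m=\lfloor(t-\ell/10)/2\rfloor$. If a class has at least $2m$ vertices, then for $1\le i\le m$ its \textbf{$i$-th block} consists of its $(2i-1)$-th and $2i$-th smallest vertices. All blocks of smaller classes are empty. By Lemma~\ref{lem:rigid}(i), the number of these smaller classes is at most
\begin{equation}\label{eq:short}
900H/\ell^2\le q\ell/(100t).
\end{equation}
Take $m$ disjoint groups of $\lceil q/(m-1)\rceil$ colours each. The total number $P$ of colours satisfies
\begin{equation}\label{eq:palette}
(P-q)t=2q+(1/5+o(1))\,q\ell/t.
\end{equation}
A vertex of $S$ in the $i$-th block of its class receives all colours outside the $i$-th group. The other vertices of $S$ receive all $P$ colours. Every list has size at least $q$, so $G[S]$ has a proper colouring $\sigma'$ from these lists.

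Call a class $C\subseteq S$ of $\sigma$ \textbf{kept} if some colour class of $\sigma'$, its \textbf{heir}, meets it in more than $0.99t$ vertices. Otherwise call it \textbf{broken}. Independent subsets of $S$ have size at most $t$, so each kept class has exactly one heir, and different kept classes have different heirs. If the heir of $C$ has a colour from the $i$-th group, then it avoids the $i$-th block of $C$, which we call \textbf{lost}. Let $W$ be the union of the broken classes and the lost blocks, and let $w=|W|$. Suppose that there are $q'$ broken classes, of total deficiency $d'$ and total size $M'=q't-d'$. By~\eqref{eq:short},
\begin{equation}\label{eq:w}
2(q-q')-q\ell/(50t)\le w-M'\le2q\qquad\text{and}\qquad w\ge(2-o(1))q.
\end{equation}

A vertex of $W$ that lies in the heir of $C$ does not belong to $C$, and it has more than $0.99t$ non-neighbours in $C$. By Lemma~\ref{lem:rigid}(ii), there are at most $n/t^2$ such vertices. The rest of $W$ is covered by the colour classes of $\sigma'$ that are not heirs. There are at most $N=P-q+q'$ of these, and $n^{0.995}\le N\le w-n/t^2$. Restricting them to $W$, and splitting some of them if necessary, we obtain an $N$-repair of $W$ relative to $\sigma$.

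\medskip

It remains to count these structures. Fix the values of $q$, $q'$, $d'$ and $w$, for which there are at most $n^4$ choices. By~\eqref{eq:palette} and~\eqref{eq:w},
\[
Nt-w+n/t^2\le d'+2q'+q\ell/(4t)\qquad\text{and}\qquad N=q'+O(q/t).
\]
Given $\sigma$, the set $W$ is determined by choosing $q$ classes and, for each of them, either the whole class or one of its blocks. So there are at most $2^K(m+1)^q=\exp((1+o(1))q\ell)$ candidates for $W$. Recall that $D\le n$ and $\log n\le0.35t$. By Lemma~\ref{lem:repair}, conditional on $\sigma$ being proper, the probability that some candidate has an $N$-repair is at most
\begin{equation}\label{eq:key}
D^{d'}\exp\big(-w\log(n/w)+1.1q't+1.2q\ell\big).
\end{equation}
The same bound holds if we fix, and condition on, only the packing $\sigma_0$ obtained from $\sigma$ by deleting the broken classes. Indeed, $W$ consists of the vertices not covered by $\sigma_0$ and one block from each of at most $q$ classes of $\sigma_0$, and a repair relative to $\sigma$ is also a repair relative to $\sigma_0$. We distinguish two cases.

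\medskip

Suppose first that few classes are broken, namely $q't\le\kappa q\ell$. We count the packings $\sigma_0$ with a given profile by~\eqref{eq:Kfirst}, and multiply by~\eqref{eq:key}. The powers of $D$ cancel, and $n^{q'}\rho^{d'}=\exp(O(q't))$. Moreover,
\[
M'\log(en/M')\le w+M'\log(n/w)\qquad\text{and}\qquad w\le q't+2q.
\]
So the expected number of structures is at most
\[
\exp\big(O(q't)+(1.2+o(1))q\ell-(w-M')\log(n/w)\big),
\]
with an absolute implied constant. Here $w-M'=(2-o(1))q$ by~\eqref{eq:w}, and $\log(n/w)\ge(1-o(1))\ell$ because $w=O(n\ell/t)$. If $\kappa$ is small enough, the expectation is at most $\exp(-q\ell/2)$.

\medskip

Suppose now that $q't>\kappa q\ell$, and put $y=q't/n$. Then $\kappa\gamma\ell/(2t)\le y\le2\gamma$. Let $a=\frac12\log(1/y)$. The function $y\log^2(1/y)$ is increasing in this range, so
\[
a^2q'\ge(1/8-o(1))\,\kappa\gamma n\ell^3/t^2\ge16H,
\]
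by the choice of $\eps$. Also $q'=(n/t)e^{-2a}$, and $a$ is large because $\gamma$ is small. Hence the bound in Lemma~\ref{lem:rigid}(i) is at most $a^2q'$, and
\[
d'\le aq'+\frac1a\sum_{u\ge a}u^2k_u\le2aq'=q'\log(1/y).
\]
It follows that $D^{d'}\le\exp(0.35\,yn\log(1/y))$ and, by~\eqref{eq:w}, that $w\sim yn$. This time we count the $K$-partitions $\sigma$ themselves. By~\eqref{eq:key}, the expected number of structures is at most
\[
\exp\Big(H+yn\big(-(0.65-o(1))\log(1/y)+1.1+1.2/\kappa\big)\Big)\le e^{-yn}\le e^{-\kappa q\ell},
\]
provided that $\gamma$ is small enough in terms of $\kappa$.

\medskip

In both cases the expectation is $\exp(-\Omega(n\ell/t))$. It remains $o(1)$ after summing over all profiles and all values of $q$, $q'$, $d'$ and $w$. Hence a.a.s.\ $G$ is not $(K-|V_0|)$-paintable, and so $\chi_P(G)>K-n^{0.995}$. This completes the proof of Theorem~\ref{thm:on}, and with it that of Theorem~\ref{thm:main}.

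\end{document}
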